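\documentclass[prd,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\alf}{Alfv\'en\ }
\newcommand{\alfv}{Alfv\'enic\ }
\newcommand{\pa}{\partial}
\newcommand{\OH}{\Omega_\text{H}}
\newcommand{\OF}{\Omega_F}
\newcommand{\oH}{\omega_\text{H}}
\newcommand{\Hh}{\text{H}}
\newcommand{\LL}{\text{L}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Alfv\'enic superradiance as mode conversion inside the light surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Superradiant scattering in a force-free magnetosphere is studied with the
\alf wave and the fast magnetosonic wave treated together. We take the
Blandford-Znajek (BZ) magnetosphere of a nonextremal rotating black cylinder
and keep the frequency $\omega$, the azimuthal number $m$, and the axial wave
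number $k$ arbitrary. The exact condition for amplification is found to be
$(\omega-m\OF)(\omega-m\OH)<|K|^2$, where $\OF$ and $\OH$ are the angular
velocities of the field lines and the horizon, and $K$ is a connection
coefficient between the horizon and the light surface. Whenever $\OF\neq\OH$,
even axisymmetric waves can be amplified, and every frequency $\omega\neq m\OF$
is amplified for large enough $|k|$. For $\OF$ close to $\OH$,
$|K|\simeq|k|r_+|\OH-\OF|/2$. The single-field equation used in earlier work is
solved in closed form and gives no amplification under the causal boundary
condition. Moreover, we show that the zero-frequency limit of the wave flux is
the second variation of the BZ flux, and that for $0\le\OF<\OH$ an amplified
wave raises the extracted power above the BZ value. Axisymmetric amplification
is also obtained for the Kerr monopole at leading order in the spin.
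\end{abstract}

\maketitle

\section{Introduction}

The rotational energy of a black hole can be carried away by particles
\cite{Penrose}, by waves, or by a stationary magnetic field. A wave with
frequency $\omega$ and azimuthal number $m$ is amplified in vacuum when
$0<\omega/m<\OH$, where $\OH$ is the angular velocity of the horizon
\cite{Zeldovich,Starobinsky,Brito}. This superradiance needs $m\neq0$, and it
is confined to a finite range of frequencies.

The Blandford-Znajek (BZ) process \cite{BZ} needs no wave. Field lines that
thread the horizon and rotate with angular velocity $\OF$ support an outward
Poynting flux when $0<\OF<\OH$. The force-free plasma on these lines admits
fast magnetosonic waves and \alf waves. Superradiance of the former was
discussed by Uchida \cite{UchidaWave} and van Putten \cite{Putten}, and Uchida
found in the eikonal approximation that the latter are not amplified. The modes
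of the BZ monopole were studied by Yang and Zhang \cite{Yang}.

Noda, Nambu, Tsukamoto, and Takahashi \cite{Noda2020} dropped the eikonal
approximation for a black cylinder. From an equation for one Euler potential
on one magnetic surface, they concluded that \alf waves are amplified precisely
when $0<\OF<\OH$ (\alfv superradiance), and they interpreted the BZ process as
the long wavelength limit of this effect. The analysis was carried over to the
equatorial plane of the Kerr spacetime in Ref.~\cite{Noda2022}. Koide et al.\
\cite{Koide2022,Koide2025} found that energy conservation requires a fast wave
induced at second order. Most recently, Noda and Takahashi \cite{Noda2025}
evaluated the quadratic energy flux of an ingoing \alf wave and obtained the
extraction condition $\OF<\omega/m<\Omega_c$, with $\Omega_c<\OH$. In
Refs.~\cite{Noda2020,Noda2022,Koide2022,Koide2025,Noda2025}, only one of the
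two Euler potentials is perturbed at first order.

However, the two potentials are coupled at first order as soon as the wave
varies across the magnetic surfaces. In this paper we keep this coupling and
derive the exact superradiant condition for the complete linear problem on the
black cylinder. The outcome differs from the conditions above in two respects.
A single \alf wave is never amplified: the amplification reported in
Ref.~\cite{Noda2020} comes from a time-reversed boundary condition. The coupled
waves, on the other hand, are amplified in a much wider range, which includes
$m=0$ and has no upper bound on the frequency. The reason is that an \alf wave
inside the light surface can have negative energy at any frequency, and that
the fast wave gives access to it from outside. Over-reflection by coupling to
negative energy waves is well known for fluids and plasmas
\cite{Miles,Cairns,Gogoberidze}; what we add is its realization in the BZ
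magnetosphere and the exact condition for it.

This paper is organized as follows. Section~II describes the background, and
Sec.~III gives the coupled wave equations, their energy flux, and the solution
of the single-field equation. The superradiant condition and its consequences
are derived in Sec.~IV. Section~V relates them to the BZ process and treats the
slowly rotating Kerr black hole, and Sec.~VI concludes. The estimate for large
axial wave number is proved in the Appendix.

\section{Background magnetosphere solution}

\subsection{Black cylinder spacetime}

We work with a test field in the metric \cite{JR}
\begin{equation}
ds^2=-\alpha^2dt^2+\frac{dr^2}{\alpha^2}+r^2(d\varphi-\Omega\,dt)^2+dz^2 .
\label{eq:metric}
\end{equation}
The functions $\alpha^2(r)$ and $\Omega(r)$ are analytic for
$r_+\le r\le r_0$, with $\alpha^2>0$ for $r>r_+$ and
$\alpha^2\simeq2\kappa(r-r_+)$, $\kappa>0$, at the horizon. We write
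$\OH=\Omega(r_+)$. Waves are sent in and observed at $r_0$. The model of
Ref.~\cite{Noda2020} is the Ba\~nados-Teitelboim-Zanelli (BTZ) case \cite{BTZ},
\begin{equation}
\alpha^2=\frac{(r^2-r_+^2)(r^2-r_-^2)}{\ell^2r^2},\qquad
\Omega=\frac{r_+r_-}{\ell r^2}.
\end{equation}
The factor $f(z)^2$ that multiplies $dz^2$ there can be absorbed into $z$.

\subsection{Force-free magnetosphere and the BZ process}

A magnetically dominated force-free field has the form
$F=d\phi_1\wedge d\phi_2$, and its equations follow by varying the Maxwell
action with respect to the Euler potentials $\phi_i$ \cite{UchidaFF,GJ}. With
the magnetic flux normalized to unity, the solution of Jacobson and Rodriguez
\cite{JR} is
\begin{equation}
\phi_1=z,\qquad
\phi_2=\rho:=\varphi-\OF t+w\int\frac{dr}{r\alpha^2}.
\end{equation}
It is current free outside the horizon. The constant $2\pi w$ is the axial
current behind the horizon, and regularity fixes it \cite{Znajek}:
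\begin{equation}
w=r_+(\OH-\OF).
\label{eq:Znajek}
\end{equation}
We call $w$ the slip and assume $w\neq0$. The outward fluxes of energy and
angular momentum per unit $\varphi$ and $z$ are
\begin{equation}
\mathcal E_\text{BZ}=\OF w,\qquad \mathcal L_\text{BZ}=w .
\end{equation}

Let $\chi_F=\pa_t+\OF\pa_\varphi$, and define
\begin{align}
V&:=r(\Omega-\OF),&
\Delta&:=-\chi_F\cdot\chi_F=\alpha^2-V^2,\notag\\
D&:=\Delta+w^2,&
B^2&:=|\nabla\rho|^2=\frac{D}{r^2\alpha^2}.
\end{align}
At the horizon $V=w$, $\Delta=-w^2$, and $D=0$, so that the field strength $B$
is finite. We assume that $B>0$ on $[r_+,r_0]$ and that $\Delta$ has one simple
zero $r_\LL<r_0$, which is the light surface. The subscripts H and L denote
values at $r_+$ and $r_\LL$. In the BTZ case, with
$\gamma:=1-\ell^2\OF^2$,
\begin{gather}
D=\frac{\gamma(r^2-r_+^2)}{\ell^2},\qquad B^2=\frac{\gamma}{r^2-r_-^2},\notag\\
r_+B_\LL=\frac{\gamma}{1-\ell^2\OF\OH},
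\label{eq:BTZ}
\end{gather}
and the assumptions hold for all $r_-<r_+$, $|\OF|\ell<1$, and $r_0>r_\LL$.

\subsection{Regular coordinates}

The field sheets $z,\rho=\text{const}$ have the induced metric
\begin{equation*}
h=-\Delta\,dt^2+\frac{2Vw}{\alpha^2}\,dt\,dr+\frac{\alpha^2+w^2}{\alpha^4}\,dr^2 ,
\end{equation*}
whose determinant is $-N^2$ with $N:=rB$. We introduce
\begin{equation}
d\tau=dt+\frac{(\alpha^2+w^2)\,dr}{\alpha^2(N\alpha^2+Vw)},\qquad dx=N\,dr .
\label{eq:tau}
\end{equation}
The factor $N\alpha^2+Vw$ is positive. Indeed, $V$ cannot vanish for
$r\le r_\LL$, so it has the sign of $w$ there, while for $r>r_\LL$ we can use
\begin{equation*}
(N\alpha^2)^2-(Vw)^2=\Delta(\alpha^2+w^2).
\end{equation*}
The same identity gives
\begin{equation}
h=-\Delta\,d\tau^2+2\,d\tau\,dx .
\label{eq:h}
\end{equation}
The functions $\tau$ and $\rho+\OF\tau$ differ from the ingoing coordinates
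$t+\int dr/\alpha^2$ and $\varphi+\int\Omega\,dr/\alpha^2$ by analytic
functions of $r$. Hence $(\tau,x,\rho,z)$ are regular on both the future
horizon and the light surface, for either sign of $w$. In these coordinates
$\chi_F=\pa_\tau$, $\sqrt{-g}=1/B$, and
\begin{equation}
g^{x\rho}=wB,\qquad g^{\tau\rho}=B\,\frac{wN-V}{N\alpha^2+Vw}.
\label{eq:ginv}
\end{equation}
A prime denotes $d/dx$ below. As pointed out in Ref.~\cite{GJ}, the light
surface is a Killing horizon of the sheet. Its surface gravity is
$\kappa_\LL:=\Delta'_\LL/2$.

\section{Wave propagation}

\subsection{Wave equations and wave modes}

We put $\phi_1=z+\delta\phi_1$ and $\phi_2=\rho+\delta\phi_2$. Since the
background has no current, its cross term with
$d\delta\phi_1\wedge d\delta\phi_2$ in the action is a total derivative. The
quadratic Lagrangian is therefore
\begin{equation}
-\tfrac12\bigl|\nabla\delta\phi_2+\pa_z\delta\phi_1\nabla\rho\bigr|^2
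-\tfrac12B^2h^{ij}\pa_i\delta\phi_1\pa_j\delta\phi_1 ,
\label{eq:L2}
\end{equation}
where $\nabla$ is the gradient at fixed $z$ and $i,j=\tau,x$. The general mode is
\begin{equation}
\delta\phi_1=\re\bigl[-ia(x)e^{i\Theta}\bigr],\qquad
\delta\phi_2=\re\bigl[b(x)e^{i\Theta}\bigr],
\end{equation}
with $\Theta=-\sigma\tau+m\rho+kz$. If $\omega$ is the frequency conjugate to
$t$, then
\begin{equation}
\sigma=\omega-m\OF,\qquad \oH:=\omega-m\OH .
\end{equation}
All of these parameters are real.

We split the vector in Eq.~\eqref{eq:L2} into its parts along the sheet and
along $\nabla\rho$. By Eq.~\eqref{eq:ginv}, the amplitude of the latter part,
which is the perturbation of the field strength, is
\begin{equation}
P=wb'+iqb+kBa,\quad q:=mB+\sigma\frac{V-wN}{N\alpha^2+Vw}.
\end{equation}
The averaged action is then proportional to the $x$ integral of
\begin{align*}
&B\bigl[\Delta|a'|^2-2\sigma\im(\bar aa')\bigr]\\
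&+B^{-1}\bigl[\Delta|b'|^2-2\sigma\im(\bar bb')+|P|^2\bigr].
\end{align*}
The momenta conjugate to $\bar a$ and $\bar b$ are
\begin{equation}
p=B(\Delta a'-i\sigma a),\qquad s=\frac{\Delta b'-i\sigma b+wP}{B},
\label{eq:momenta}
\end{equation}
and the wave equations are $p'=i\sigma Ba'+kP$ and $Bs'=i\sigma b'-iqP$. With
$\varsigma:=\sigma-wq$, they form a first-order system for $Y=(a,p,b,s)$:
\begin{subequations}\label{eq:system}
\begin{align}
\Delta a'&=p/B+i\sigma a,\\
Db'&=B(s-kwa)+i\varsigma b,\label{eq:sysb}\\
p'&=i\sigma Ba'+kwb'+ikqb+k^2Ba,\label{eq:sysp}\\
s'&=i\varsigma b'/B+q^2b/B-ikqa.
\end{align}
\end{subequations}
Its only singular points are the horizon, $D=0$, and the light surface,
$\Delta=0$. Setting $\alpha=0$ and $V=w$ in $q$, we find
\begin{equation}
\varsigma_\Hh=r_+B_\Hh\,\oH .
\label{eq:varsigma}
\end{equation}
For $k=0$, $a$ is an \alf wave on the sheet and $b$ is a fast wave obeying the
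Klein-Gordon equation. For $k\neq0$, each is a source for the other.

A wave that enters an initially unperturbed magnetosphere is smooth in regular
coordinates. We therefore call a solution \emph{causal} if it is smooth at both
singular points. This is the ingoing condition at each of them.

\subsection{Energy flux}

Because the action is real, the Hermitian form
\begin{equation}
\langle Y_1,Y_2\rangle:=\frac i2\bigl(\bar a_1p_2-\bar p_1a_2+\bar b_1s_2-\bar s_1b_2\bigr)
\label{eq:form}
\end{equation}
is independent of $x$ for any two solutions. It has signature $(2,2)$. We write
$\cN:=\langle Y,Y\rangle=-\im(\bar ap+\bar bs)$.

To identify $\cN$, consider any field for which the $\delta\phi_i$ are periodic
in $\tau,\rho,z$. Periodicity in $\tau$ means that the mean angular velocity of
the field lines remains $\OF$. The full perturbation $\delta F$ is the exterior
derivative of the periodic one-form
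$\delta\phi_1d\rho-\delta\phi_2dz+\delta\phi_1d\delta\phi_2$. Hence its
components tangent to a cylinder $r=\text{const}$ have zero mean. Also,
$F_{\tau\lambda}=0$ in the background. If $\mathcal E$ and $\mathcal L$ are the
mean outward fluxes of energy and angular momentum, it follows that
\begin{equation}
\cW:=\mathcal E-\OF\mathcal L
=-\overline{r\,\delta F^{r\lambda}\delta F_{\tau\lambda}},
\end{equation}
where the long bar is the mean over the cylinder. Thus the second-order field
does not enter $\cW$ at second order. To first order
$\delta F_{\tau\rho}=\pa_\tau\delta\phi_1$ and
$\delta F_{\tau z}=-\pa_\tau\delta\phi_2$, while $r\delta F^{r\rho}$ and
$-r\delta F^{rz}$ have the amplitudes $-ip$ and $s$. Therefore
\begin{equation}
\cW=-\tfrac12\sigma\cN .
\label{eq:W}
\end{equation}

At $r_0$ the vector $\chi_F$ is timelike, and $\cW$ is the net power that the
wave delivers to a corotating source. For any positive $2\times2$ matrix
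$\Lambda$, we can define the ingoing and outgoing amplitudes there by
\begin{equation*}
A_\text{in/out}=\sigma\Lambda^{1/2}\binom ab\pm i\Lambda^{-1/2}\binom ps .
\end{equation*}
Then $|A_\text{out}|^2-|A_\text{in}|^2=8\cW$. The reflection rate exceeds unity
if and only if $\sigma\cN<0$, whatever $\Lambda$ and $r_0$ are chosen. We call
such a wave \emph{amplified}.

\subsection{Propagation of a single \alf wave}

The equation of Ref.~\cite{Noda2020} is obtained by omitting $b$ from
Eq.~\eqref{eq:sysp} and replacing $k^2$ with a real constant $\mu^2$. The
frequency used there is our $\sigma$. For a solution smooth at the light
surface, the conserved flux can be evaluated at $\Delta=0$:
\begin{equation}
\sigma\cN=-\sigma\im(\bar ap)=\sigma^2B_\LL|a_\LL|^2\ge0 .
\label{eq:nogo}
\end{equation}
Hence this wave is not amplified for any $\OF$. The argument uses only the form
\eqref{eq:h} of the sheet metric. It applies to any stationary equation
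$\nabla_i(\beta h^{ij}\nabla_j\psi)=U\psi$ on a sheet with an inner light
surface, with $\beta>0$ and $U$ real. This class includes the equatorial Kerr
equation of Ref.~\cite{Noda2022}.

In the BTZ case, the origin of the discrepancy can be displayed in closed form.
Let $\mu^2<0$ and $\sigma>0$, and put
\begin{gather*}
R=a\,e^{-i\sigma\int dx/\Delta},\qquad v=\frac{r^2-r_-^2}{r_\LL^2-r_-^2},\\
\nu=\sigma/\kappa_\LL,\qquad \lambda=\ell\sqrt{-\mu^2},
\end{gather*}
where $\kappa_\LL=r_+(1-\ell^2\OF\OH)/\ell^2$. The equation becomes
\begin{equation}
4v\frac{d}{dv}\Bigl[(v-1)\frac{dR}{dv}\Bigr]
+\Bigl(\frac{\nu^2}{v-1}+\lambda^2\Bigr)R=0,
\end{equation}
and the solution with smooth $a$ is
\begin{equation*}
R=(v-1)^{-i\nu/2}\,{}_2F_1\Bigl(\frac{\nu-\lambda}{2i},\frac{\nu+\lambda}{2i};1-i\nu;1-v\Bigr).
\end{equation*}
For large $v$ it behaves as
$A_\text{in}v^{-i\lambda/2}+A_\text{out}v^{i\lambda/2}$. The standard
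connection formula, together with $|\Gamma(iy)\Gamma(1+iy)|=\pi/|\sinh\pi y|$,
gives
\begin{equation}
\left|\frac{A_\text{out}}{A_\text{in}}\right|^2
=\frac{\sinh^2[\pi(\nu-\lambda)/2]}{\sinh^2[\pi(\nu+\lambda)/2]}<1 .
\label{eq:sinh}
\end{equation}
The boundary condition of Ref.~\cite{Noda2020} is
$R\propto(v-1)^{i\sgn(w)\nu/2}$. For $\OF<\OH$, this is the wave that emerges
from the light surface, and it yields the reciprocal of Eq.~\eqref{eq:sinh}.
The reciprocal has a pole at $\nu=\lambda$, which is exactly the resonant
frequency reported there. With the causal condition, the resonance is a point
of perfect absorption.

\section{\alfv superradiance}

\subsection{Superradiant condition}

We now return to the coupled system. We use the following standard fact
\cite{CL}. Suppose that $dY/dy=(\mathsf R/y+\text{analytic})Y$ and that no two
eigenvalues of $\mathsf R$ differ by a nonzero integer. Then there is a
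fundamental matrix $\mathsf H(y)y^{\mathsf R}$, where $\mathsf H(0)=1$ and
$\mathsf H$ is analytic in $y$ and in any parameters on which the coefficients
depend analytically.

Both poles of Eq.~\eqref{eq:system} have residues of rank one. With
\begin{equation}
e_\LL=(1,i\sigma B_\LL,0,0),\qquad e_\Hh=(0,kw,1,ir_+\oH),
\end{equation}
their singular parts are
\begin{equation}
Y'\simeq\frac{2\langle e_\LL,Y\rangle}{iB_\LL\Delta}\,e_\LL,\qquad
Y'\simeq\frac{2B_\Hh\langle e_\Hh,Y\rangle}{iD}\,e_\Hh .
\label{eq:residue}
\end{equation}
Here $\langle e_\LL,e_\LL\rangle=-B_\LL\sigma$ and
$\langle e_\Hh,e_\Hh\rangle=-r_+\oH$, and $D'_\Hh=2\kappa r_+B_\Hh$. The
exponents are thus $(0,0,0,i\sigma/\kappa_\LL)$ and $(0,0,0,i\oH/\kappa)$. In
terms of $y:=(x-x_\Hh)/(x_\LL-x_\Hh)$, there are unique Frobenius solutions
\begin{align}
Y_\LL&=(1-y)^{i\sigma/\kappa_\LL}\,[e_\LL+O(1-y)],\notag\\
Y_\Hh&=y^{i\oH/\kappa}\,[e_\Hh+O(y)]
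\end{align}
on $0<y<1$, including when an exponent vanishes. The solution $Y_\Hh$ is the
fast wave that leaves the horizon. The solution $Y_\LL$ is the \alf wave that
tries to move outward but is dragged inward. It has $\sigma\cN=-B_\LL\sigma^2$,
so it carries negative energy toward the hole.

We define the connection coefficient
\begin{equation}
K(\omega,m,k):=\frac{\langle Y_\Hh,Y_\LL\rangle}{\sqrt{r_+B_\LL}} .
\label{eq:K}
\end{equation}
The use of such coefficients as scattering data is familiar from vacuum
problems \cite{Castro}. Here $K$ measures the conversion between the two modes,
and it depends only on the region inside the light surface.

By Eq.~\eqref{eq:residue}, the solutions smooth at $x_\LL$ form a
three-dimensional space. Their values at $x_\LL$ are the vectors with
$\langle e_\LL,Y\rangle=0$, and each value determines one solution. For such a
solution, the constant $\langle Y_\LL,Y\rangle$ vanishes, as we see by letting
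$y\to1$. Since the form is nondegenerate, the solutions smooth at $x_\LL$ are
exactly those orthogonal to $Y_\LL$. The same holds at the horizon. Hence the
space of causal solutions is
\begin{equation}
\mathcal C=\{Y_\Hh,Y_\LL\}^\perp .
\label{eq:C}
\end{equation}
The Gram matrix of $Y_\Hh$ and $Y_\LL$ has the diagonal entries $-r_+\oH$ and
$-B_\LL\sigma$, and its determinant is
\begin{equation}
r_+B_\LL\bigl(\sigma\oH-|K|^2\bigr).
\end{equation}
If the determinant is positive, the two solutions span a plane on which the
form is definite, with the sign of $-\sigma$. Because the total signature is
$(2,2)$, the form is then definite on $\mathcal C$, with the sign of $\sigma$.
If the determinant is negative, the plane has signature $(1,1)$, and so does
$\mathcal C$.

We have obtained the main result. \emph{Let $\omega\neq m\OF$. An amplified
causal wave exists if}
\begin{equation}
(\omega-m\OF)(\omega-m\OH)<|K(\omega,m,k)|^2 .
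\label{eq:main}
\end{equation}
\emph{If the reverse strict inequality holds, every nonzero causal wave is
partly absorbed.} No approximation in the spin, the slip, or the wavelength has
been made. When Eq.~\eqref{eq:main} holds, $\cN$ takes both signs on
$\mathcal C$, so that the amplification depends on the polarization of the
incident wave.

\subsection{Amplified frequencies}

The system is invariant under $(k,a,p)\to(-k,-a,-p)$, so $K$ is odd in $k$. For
$k=0$, Eq.~\eqref{eq:main} says that $\omega$ lies between $m\OF$ and $m\OH$.
This is the ordinary superradiance of the fast wave, seen from the corotating
frame. For $k\neq0$ this whole interval remains superradiant, and the right-hand
side of Eq.~\eqref{eq:main} adds new frequencies in the following ways.

\emph{(i) Axisymmetric waves.} At $m=\sigma=0$ we have $q=\varsigma=0$, and
$s=0$ identically for both $Y_\Hh$ and $Y_\LL$. Then $P=kB\Delta a/D$, and the
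component $a$ of $Y_\LL$ satisfies $(B|\Delta|a')'=k^2B|\Delta|a/D$, or
\begin{equation}
a(x)=1+k^2\int_x^{x_\LL}\frac{dx_1}{B|\Delta|}
\int_{x_1}^{x_\LL}\frac{B|\Delta|}{D}\,a\,dx_2 .
\label{eq:Volterra}
\end{equation}
The kernel is positive, and its logarithmic singularity at the horizon is
integrable. Iteration gives $a(x_\Hh)$ as a convergent series in $k^2$ with
positive coefficients and first term $1$. The component $p$ of $Y_\LL$ grows
only logarithmically as $x\to x_\Hh$, so evaluating Eq.~\eqref{eq:form} in this
limit gives
\begin{equation}
K(0,0,k)=-\frac{ikw\,a(x_\Hh)}{2\sqrt{r_+B_\LL}},\qquad a(x_\Hh)\ge1 .
\label{eq:K0}
\end{equation}
By continuity, for every $k\neq0$ and every $\OF\neq\OH$, all sufficiently small
nonzero frequencies are superradiant at $m=0$.

\emph{(ii) Frequencies near $m\OF$.} We show that $K\neq0$ at $\sigma=0$ also
for $m\neq0$, $k\neq0$. Now $q=mB$, $p'=kP$, and $s'=-imP$, so $imp+ks$ is
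constant. For $Y_\LL$, both this constant and $\cN$ vanish. If $K=0$, then
$Y_\LL$ is smooth at the horizon, where Eq.~\eqref{eq:sysb} gives
$s=w(ka+imb)$. Combining these relations at the horizon, we obtain
\begin{equation*}
0=\cN=-\frac{m|p_\Hh|^2}{k^2w}.
\end{equation*}
Hence $p=s=ka+imb=0$ there. A constant vector with these properties solves
Eq.~\eqref{eq:system}, so $Y_\LL$ must be this constant. This contradicts
$Y_\LL(x_\LL)=(1,0,0,0)$. Therefore the superradiant range always extends to
both sides of $\omega=m\OF$.

\emph{(iii) Small slip or long wavelength.} Let $\OF$ vary in a fixed metric.
For small $w$ we have $x_\LL-x_\Hh=w^2[1+O(w)]/(2\kappa)$, and on $0\le y\le1$,
\begin{equation*}
\frac{\Delta}{w^2}\to y-1,\qquad \frac{D}{w^2}\to y,\qquad N\to1 .
\end{equation*}
These three functions are analytic in $(y,w)$ at $w=0$. So is $q-mB$, because
its numerator and denominator are both $w^2$ times an analytic function, and the
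latter function is positive. When Eq.~\eqref{eq:system} is written in terms of
$y$, the parameters $k$ and $m$ appear only through $kw$ and $mw$. Thus $K$ is
analytic in $(w,\sigma,mw,kw)$ and odd in $kw$. Equation~\eqref{eq:K0} fixes
its leading term:
\begin{equation}
K=-\frac{ikw}{2\sqrt{r_+B_\LL}}\Bigl[1+O\bigl(|\sigma|+|mw|+k^2w^2\bigr)\Bigr].
\label{eq:Kexp}
\end{equation}

Now let $w\to0$ at fixed $m$ and $k\neq0$, with $\omega$ in a bounded range.
Then $K=O(w)$ and $r_+B_\LL\to1$, so Eq.~\eqref{eq:main} forces $\sigma=O(w)$.
At leading order it reads
\begin{equation}
(\omega-m\OF)(\omega-m\OH)<\tfrac14k^2r_+^2(\OH-\OF)^2 .
\label{eq:slow}
\end{equation}
The two boundary values of $\sigma/w$ are simple zeros, so they persist for
small $w$. The superradiant range is therefore one interval (with $m\OF$
removed), whose ends are
\begin{equation}
\omega_\pm=m\frac{\OH+\OF}{2}\pm\frac{|\OH-\OF|}{2}\sqrt{m^2+k^2r_+^2}+O(w^2).
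\end{equation}
Equation~\eqref{eq:Kexp} also applies at finite slip for $m=0$ and $k\to0$. For
the BTZ cylinder, it gives the low-frequency range
\begin{equation}
0<|\omega|<\frac{|k|r_+|\OH-\OF|}{2}
\sqrt{\frac{1-\ell^2\OF\OH}{1-\ell^2\OF^2}}\;[1+O(k)] .
\end{equation}

\emph{(iv) Short wavelength.} Let $d=\int_{r_+}^{r_\LL}dr/\alpha$ be the proper
distance from the horizon to the light surface. We prove in the Appendix that,
for any fixed $\omega$, $m$, and $w\neq0$,
\begin{equation}
\liminf_{|k|\to\infty}\frac{\ln|K|}{|k|}\ge d .
\label{eq:largek}
\end{equation}
The left-hand side of Eq.~\eqref{eq:main} does not depend on $k$. Hence
\emph{every frequency $\omega\neq m\OF$ is superradiant, for every $m$, once
$|k|$ is large enough.} The frequency threshold of ordinary superradiance is
absent in this magnetosphere.

\section{\alfv superradiance and the BZ process}

\subsection{Zero-frequency limit}

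Let $m=0$ and $k\neq0$. At $\sigma=0$, the space $\mathcal C$ contains the
relabeling of field lines $Y_0=(0,0,1,0)$. By Eq.~\eqref{eq:K0} the form on
$\mathcal C$ is nondegenerate. Since $\langle Y_0,Y\rangle=is/2$, there is also
a causal solution $Y_1$ with $s=1$. By Eq.~\eqref{eq:C}, these two extend to a
basis of $\mathcal C$ analytic in $\sigma$. Consider
\begin{equation*}
Y=\frac{\delta\OF}{i\sigma}\,Y_0(\sigma)+c\,Y_1(\sigma).
\end{equation*}
As $\sigma\to0$, the components $a,p,s$ remain finite and
$i\sigma b\to\delta\OF$, which is the perturbation of the angular velocity of
the field lines. The limit of $s$ is the perturbation $\delta w$ of the current
$-rF^{rz}$, and it can be chosen freely through $c$.
Equations~\eqref{eq:W} and \eqref{eq:sysb} become
\begin{equation}
\cW\to\tfrac12\re\bigl(\overline{\delta\OF}\,\delta w\bigr),\qquad
\delta w=w\,\delta\psi-r_+\delta\OF ,
\label{eq:zero}
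\end{equation}
where $\delta\psi=ka(x_\Hh)$ is the fractional perturbation of the magnetic
flux density on the horizon.

The second relation is the linearized Znajek condition. The first is the
second-order cross term in the BZ flux, which is the product of the angular
velocity and the current. Thus the zero-frequency limit of the wave is a slow
modulation of the BZ process. It is amplified when the field lines move toward
corotation with the hole at the places where they are compressed, provided that
$r_+|\delta\OF|<|w\,\delta\psi|$. This needs both Euler potentials, which
explains why a single-field equation misses the effect.

\subsection{Extracted power}

The condition \eqref{eq:main} does not require $0<\OF<\OH$. The latter
inequality determines where the energy comes from. To see this, take any
solution that is periodic as in Sec.~III\,B and smooth at the horizon. It may be
exact, or accurate to second order in the amplitude.

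Let $\chi_\Hh=\pa_t+\OH\pa_\varphi$, and let $E_\Hh$ be the part of
$\chi_\Hh\cdot F$ tangent to a cross section of the horizon. The flux through
the horizon satisfies
$\mathcal E-\OH\mathcal L=-r_+\overline{|E_\Hh|^2}$. The mean of $E_\Hh$ equals
its background value, whose magnitude is $|\OH-\OF|$. Hence
\begin{equation}
\mathcal E-\OH\mathcal L=-w(\OH-\OF)-Q,
\end{equation}
where $Q\ge0$ is $r_+$ times the variance of $E_\Hh$. Eliminating $\mathcal L$
with $\mathcal E-\OF\mathcal L=\cW$, we obtain
\begin{equation}
\mathcal E=\mathcal E_\text{BZ}+\frac{\OH\cW+\OF Q}{\OH-\OF}.
\label{eq:power}
\end{equation}
This identity includes the change of the mean field caused by the wave. It
sums up the effect of the second-order fields, whose importance was found in
Refs.~\cite{Koide2022,Koide2025}.

For $0\le\OF<\OH$, every amplified wave thus gives
$\mathcal E>\mathcal E_\text{BZ}$. At $\OF=0$ the BZ flux vanishes, and the hole
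still loses energy at the rate $\cW$, even for $m=0$. For $\OF>\OH>0$, an
amplified wave gives $\mathcal E<\mathcal E_\text{BZ}<0$, and its energy is
supplied by whatever rotates the field lines.

\subsection{Slowly rotating Kerr black hole}

Before closing this section, we show the same effect for the BZ monopole
\cite{BZ}. Here we work at leading order in $\epsilon=M\OH$, with $\OF$ and
$\omega$ of order $\epsilon/M$ and $r_0/M$ fixed. As in the BZ expansion
itself, we do not address the convergence of the series.

On the horizon, let $B_n$ be the normal magnetic field and $\mathbf v$ the
velocity of the footpoints in the frame of $\chi_F$. Let
$\mathbf u=\delta\Omega\,\pa_\varphi$, with $\delta\Omega:=\OH-\OF$. The
tangential parts of $\chi_F\cdot F$ and $\chi_\Hh\cdot F$ are $B_n\mathbf v$
and $B_n(\mathbf v-\mathbf u)$, both turned through a right angle. The outward
flux density $-T(\chi_\Hh,\chi_F)$ is minus their product, plus the term
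$F(\chi_\Hh,n)F(\chi_F,\chi_\Hh)$, where $n$ is the transverse null vector. The
second factor of this term is $O(\epsilon^2)$, and the first is $O(\epsilon)$
because $F\wedge F=0$. The total flux therefore takes the form familiar from
the membrane paradigm \cite{Membrane},
\begin{equation}
\cW=\oint\overline{B_n^2\,\mathbf v\cdot(\mathbf u-\mathbf v)}\,dA+O(\epsilon^3),
\label{eq:membrane}
\end{equation}
with the bar now a time average.

Consider an axisymmetric wave that moves the footpoint labeled by $\eta$ to
$\cos\theta=\eta+(1-\eta^2)f$ and shifts its corotating azimuth by $b$. Flux
conservation gives $B_n\,dA=\Psi\,d\eta\,d\varphi$, where $\Psi$ is the monopole
charge. Since $b$ is periodic, its time derivative $\dot b$ has zero mean.
Expanding Eq.~\eqref{eq:membrane} to second order, we find
\begin{equation*}
\cW=-2\pi\Psi^2\!\int_{-1}^1\!(1-\eta^2)\,
\overline{\dot f^2+\dot b^2+\delta\Omega(1-\eta^2)\dot b\,\pa_\eta f}\;d\eta .
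\end{equation*}

The source at $r_0$ can prescribe polynomial profiles $f$ and $b$ freely. At
zeroth order in $\epsilon$, the perturbations of the Schwarzschild monopole are
an arbitrary $b(\eta)$ and the flux perturbations
$(1-\eta^2)R_l(r)\,dP_l/d\eta$, with
\begin{equation*}
\frac{d}{dr}\Bigl[\Bigl(1-\frac{2M}{r}\Bigr)\frac{dR_l}{dr}\Bigr]=\frac{l(l+1)}{r^2}R_l .
\end{equation*}
The regular solution has $R_l(2M)\neq0$. The radial operator for $b$ is the same
without the right-hand side. Both operators have the exponents $(0,0)$ at
$r=2M$, so the smooth sources at higher orders always admit smooth solutions.

For $f=f_0(\eta)\cos\omega\tau$, the flux is largest when
$\dot b=-\delta\Omega(1-\eta^2)\pa_\eta f/2$, and then
\begin{equation}
\frac{\cW}{\pi\Psi^2}=\int_{-1}^1\Bigl[\frac{\delta\Omega^2}{4}(1-\eta^2)^3(\pa_\eta f_0)^2
-\omega^2(1-\eta^2)f_0^2\Bigr]d\eta .
\end{equation}
For any given $\omega/\delta\Omega$, this is positive when $f_0$ oscillates
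rapidly enough, in agreement with (iv). For the quadrupole $f_0\propto\eta$, the
integral is proportional to $8\,\delta\Omega^2/35-4\omega^2/15$. With the BZ
value $\OF=\OH/2$, this axisymmetric wave is amplified for
\begin{equation}
0<|\omega|<\sqrt{3/14}\;\OH\simeq0.46\,\OH .
\end{equation}

\section{Concluding remarks}

We derived the superradiant condition \eqref{eq:main} for the complete linear
perturbation of the BZ magnetosphere on a black cylinder. \alfv superradiance
does exist, but it is produced by the coupling of the two wave modes inside the
light surface, and not by the reflection of an \alf wave along one field line.
It occurs whenever the field lines slip relative to the horizon, for
axisymmetric waves as well, and at any frequency if the axial wavelength is
short enough. Equations~\eqref{eq:zero} and \eqref{eq:power} give its relation
to the BZ process.

The condition decides whether an amplified wave exists. The size of the gain
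depends on how the outer magnetosphere delivers the required polarization, and
short waves have to tunnel inward to the light surface. We have not treated
this outer problem, the possible instability of a closed magnetosphere, or the
Kerr spacetime beyond leading order in the spin.

\appendix*
\section{Large axial wave number}

We prove Eq.~\eqref{eq:largek}, taking $k>0$. The constants $C,c>0$ below do not
depend on $k$. In terms of
\begin{equation*}
n=p+i\sigma Ba,\quad j=s+i\sigma b/B,\quad A=ka+iqb/B,
\end{equation*}
the wave equations are
\begin{align}
a'&=\frac{n}{B\Delta},\qquad b'=\frac{B(j-wA)}{D},\notag\\
n'&=2i\sigma Ba'+i\sigma B'a+kP,\label{eq:app}\\
j'&=(2i\sigma b'-iqP)/B+i\sigma(1/B)'b,\notag
\end{align}
with $P=B(wj+\Delta A)/D$.

\emph{Away from the end points.} Let $\zeta\in(0,d)$ be the proper distance
from the horizon, so that $d\zeta=dx/\sqrt D$, and let
$\delta=\min(\zeta,d-\zeta)$. Define
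\begin{equation*}
U=\frac{A+wj/\Delta}{k},\quad \Pi=\frac{\sqrt D\,n}{kB\Delta},\quad
g=i(2\sigma w+q\Delta).
\end{equation*}
Then $P=kB\Delta U/D$, and
\begin{align*}
b'&=Bj/\Delta-kwBU/D,\\
j'&=2i\sigma j/\Delta-kgU/D+i\sigma(1/B)'b .
\end{align*}
Hence the $\zeta$ derivative of $(U,\Pi,\sqrt Db,\sqrt Dj)$ is
$k(\Pi,U,-wBU,-gU)$ plus a linear remainder. Since
$\sqrt D\,|\Delta|\ge c\delta$, the coefficients of the remainder are bounded by
$C/\delta+C/(k\delta^2)$ for $k\delta\ge1$. The vector
\begin{equation*}
Z=\bigl(U+\Pi,\;U-\Pi,\;\sqrt Db+wB\Pi,\;\sqrt Dj+g\Pi\bigr)
\end{equation*}
therefore obeys, for $k\delta\ge1$,
\begin{equation}
\frac{dZ}{d\zeta}=\bigl[k\,\mathrm{diag}(1,-1,0,0)+\mathsf E\bigr]Z,\qquad
\|\mathsf E\|\le\frac C\delta .
\label{eq:Z}
\end{equation}

Fix $0<\varepsilon\le1/20$, and let $Z_\perp=(Z_2,Z_3,Z_4)$. In the region
$k\delta\ge R:=\max(1,C/\varepsilon)$,
\begin{equation*}
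\frac{d|Z_1|}{d\zeta}\ge k(|Z_1|-\varepsilon|Z|),\qquad
\frac{d|Z_\perp|}{d\zeta}\le\frac C\delta|Z|\le k\varepsilon|Z| .
\end{equation*}
The cone $|Z_\perp|<|Z_1|/10$ is thus preserved as $\zeta$ increases, and in it
$|Z_1|$ grows at a rate of at least $(1-2\varepsilon)k$. Outside the cone
$|Z|\le11|Z_\perp|$, so a solution that stays outside grows at most as a power
of $k\delta$. The same statements hold for decreasing $\zeta$, with $Z_1$ and
$Z_2$ exchanged. It remains to show that $Y_\Hh$ and $Y_\LL$ enter their cones.

\emph{Near the horizon.} Put $X=k^2(x-x_\Hh)$ and $\hat n=n/k$. The system
\eqref{eq:app} for $(A,\hat n,b,j)$ has a simple pole at $X=0$, and its
coefficients are analytic in $k^{-2}$. In these variables $e_\Hh$ does not
depend on $k$ and has $\hat n=w$. Up to a constant phase, $Y_\Hh$ thus converges
on compact subsets of $X>0$ as $k\to\infty$. With $\hat A=A-j/w$,
$\hat\kappa=D'_\Hh/2$, and $\nu_\Hh=\oH/\kappa$, the limit obeys
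\begin{equation*}
\hat n_X=-\frac{w^2B_\Hh\hat A}{2\hat\kappa X},\qquad
\hat A_X=-\frac{\hat n}{w^2B_\Hh}+\frac{i\nu_\Hh\hat A}{X}.
\end{equation*}
Hence $X\hat n_{XX}+(1-i\nu_\Hh)\hat n_X=\hat n/(2\hat\kappa)$. The solution that
starts as $wX^{i\nu_\Hh}$ is a nonzero multiple of
$\xi^{i\nu_\Hh}I_{i\nu_\Hh}(\xi)$, where $\xi=\sqrt{2X/\hat\kappa}$ is the limit
of $k\zeta$. The vector $kZ$ has a limit, and this limit grows exponentially in
$\xi$ because $k\Pi\to-\hat\kappa\xi\hat n/(w^2B_\Hh)$.

\emph{Near the light surface.} Put $X=k(x_\LL-x)/|w|$, which is the limit of
$k\delta$. The system for $(a,n,b,j)$ has coefficients analytic in $k^{-1}$,
and $Y_\LL$ converges in the same way. In the limit, with $B=B_\LL$,
\begin{gather*}
n=2\kappa_\LL BXa_X,\quad b_X=\sgn(w)Ba,\quad j=2i\sigma b/B,\\
n_X=2i\sigma Ba_X-\sgn(w)Bj+2\kappa_\LL BXa .
\end{gather*}
With $\nu=\sigma/\kappa_\LL$, these combine into
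\begin{equation*}
(Xa_X)_X-i\nu a_X=Xa-i\nu\int_0^Xa\,dX .
\end{equation*}
The solution $a=\sum_lc_lX^{2l+i\nu}$ with $c_0=1$ has
\begin{equation*}
\frac{c_l}{c_{l-1}}=\frac{2l-1}{2l(2l+i\nu)(2l-1+i\nu)} .
\end{equation*}
Comparing power series, we identify it as
\begin{equation*}
a=X^{i\nu}+\int_0^X\!X_1^{i\nu}I_1(X-X_1)\,dX_1
\sim\frac{\Gamma(1+i\nu)\,e^X}{\sqrt{2\pi X}} .
\end{equation*}
Since $|a|\le C|Z|$ for $X\ge1$, the limit of $Z$ grows exponentially here too.

\emph{Conclusion.} Both limits satisfy the rescaled form of Eq.~\eqref{eq:Z},
and neither is bounded by a power. Each therefore enters its cone at some finite
value of $k\delta\ge R$. For large $k$, so do the exact solutions $Z^\Hh$ and
$Z^\LL$ corresponding to $Y_\Hh$ and $Y_\LL$. At $\zeta=d/2$ they lie in their
cones, and
\begin{equation*}
k|Z_1^\Hh|,\ |Z_2^\LL|\ \ge\ c\,e^{(1-2\varepsilon)kd/2}.
\end{equation*}
At this point $a=U+O(|Z|/k)$, $p=kB\Delta\Pi/\sqrt D+O(|Z|)$, and $b,s=O(|Z|)$.
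Therefore
\begin{equation*}
\langle Y_\Hh,Y_\LL\rangle=\frac{ikB\Delta}{4\sqrt D}
\bigl(\bar Z_2^\Hh Z_1^\LL-\bar Z_1^\Hh Z_2^\LL\bigr)+O\bigl(|Z^\Hh||Z^\LL|\bigr).
\end{equation*}
The first product in parentheses is at most $1/100$ of the second in modulus.
Thus $|K|\ge c\,e^{(1-2\varepsilon)kd}$ for large $k$, and
Eq.~\eqref{eq:largek} follows because $\varepsilon$ is arbitrary.

\end{document}
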